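\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An elementary proof of the bound on $r$-cliques\\ in graphs without a complete $r$-partite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Balogh, Jiang, and Luo, obtained independently by Basu, R\"odl, and Zhao, states that for $r\ge3$ and $s_1\le\ldots\le s_r$, an $n$-vertex $K_{s_1,\ldots,s_r}$-free graph has $o\left(n^{r-1/(s_1\cdots s_{r-1})}\right)$ cliques of size $r$. Their proofs rely on the graph and the hypergraph removal lemma, respectively. We give a short proof that assumes nothing beyond H\"older's inequality. A double count reduces the theorem to triangles, and a greedy covering argument proves the triangle removal lemma directly, with no regularity or counting lemma.
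\end{abstract}

\section{Introduction}

Tur\'an's problem asks for $\ex(n,H)$, the largest number of edges in a graph on $n$ vertices that does not contain $H$. Counting copies of a graph $F$ in place of edges leads to the \emph{generalized Tur\'an number} $\ex(n,F,H)$, studied by Alon and Shikhelman~\cite{AS}. We take the maximum over $H$-free graphs on \emph{at most} $n$ vertices, which makes no difference when $H$ has no isolated vertex.

This note concerns cliques $K_r$ in graphs that avoid the complete $r$-partite graph $K_{s_1,\ldots,s_r}$, where $s_1\le\ldots\le s_r$. A theorem of Erd\H{o}s~\cite{E} on hypergraphs shows that there are $O\left(n^{r-1/(s_1\cdots s_{r-1})}\right)$ of them. For $K_{1,1,2}$, replacing $O$ by $o$ is equivalent to the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS}. Mubayi and Mukherjee~\cite{MM} made this improvement for every $K_{1,s,t}$. The general result is due to Balogh, Jiang, and Luo~\cite{BJL} and, independently, to Basu, R\"odl, and Zhao~\cite{BRZ}.

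\begin{theorem}\label{thm:main}
Fix an integer $r\ge3$ and positive integers $s_1\le\ldots\le s_r$, and put $p=s_1\cdots s_{r-1}$. Then
\[
\ex(n,K_r,K_{s_1,\ldots,s_r})=o\left(n^{r-1/p}\right).
\]
\end{theorem}

The proof in~\cite{BJL} combines Erd\H{o}s's theorem, supersaturation for a chain of blow-ups of $K_r$, and the removal lemma for $K_r$. The proof in~\cite{BRZ}, which also applies to hypergraphs, combines Erd\H{o}s's theorem, random sampling with deletion, and the hypergraph removal lemma. In both, the deepest step is the quoted removal lemma. Even for triangles, that lemma is usually derived from Szemer\'edi's regularity lemma~\cite{Sz} and a counting lemma, or from the entropy increment argument of Fox~\cite{F}. Calbet and Goenka~\cite{CG} avoided removal, and saved a power of $\log n$, in the special case $K_{1,s,t}$ with $2\le s\le t$.

Here we prove all of Theorem~\ref{thm:main} from first principles. The main simplification is a half-page proof of the triangle removal lemma, which to our knowledge is new. It uses no regular pairs, counting lemma, energy, or entropy. The only quantity it tracks is the number of pairs of vertices with a common neighbor in a bounded set. The rest of the proof is one inequality. It supplies the crude bound needed to apply removal, turns removal into the case $r=3$, and carries the result from $r-1$ to $r$. In particular, removal is never needed for larger cliques.

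Several ingredients are borrowed. The inequality is the double count of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} and Erd\H{o}s~\cite{E}, and the idea of applying it to a small family supplied by removal is from~\cite{BJL}. Passing from cliques to triangles through common neighborhoods is standard; see, for example, \cite[Proposition~3.2]{ZY}. Partitions by adjacency to a bounded set of vertices were used, with random sets, by Tao~\cite{T} and Ishigami~\cite{I}. Refining a partition by witnesses and then deleting exceptional edges is the pattern of the classical proofs~\cite{RS,Sz}.

\section{Proofs}

\subsection{Two lemmas}

We begin with the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS}. When a graph has few triangles, a typical neighborhood spans few edges. We can therefore afford to delete all edges inside a bounded number of such neighborhoods, and we choose these greedily so that they cover many \emph{pairs} of vertices.

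\begin{lemma}\label{lem:removal}
For every $\eps\in(0,1)$ there is $\delta>0$ such that, in every $n$-vertex graph $G$ with at most $\delta n^3$ triangles, some set of at most $4\eps n^2$ edges contains an edge of each triangle.
\end{lemma}

\begin{proof}
Let $k_0=0$ and $k_{i+1}=k_i+4^{k_i}$, and put $k=k_{\lceil\eps^{-3}\rceil}$ and $\delta=\eps^2/(3k)$. Call a vertex \emph{light} if it lies in at most $\eps n^2/k$ triangles. The number of vertices that are not light is at most $3\delta n^3/(\eps n^2/k)=\eps n$.

Given a set $Z$ of light vertices, split $V=V(G)$ into \emph{classes}, two vertices being in the same class when they have the same neighbors in $Z$. This splits $V\times V$ into at most $4^{|Z|}$ \emph{boxes} $P\times Q$, where $P$ and $Q$ are classes, possibly equal. A pair $(x,y)\in V\times V$ is \emph{covered} if $x$ and $y$ have a common neighbor in $Z$. In each box, either all pairs are covered or none is.

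Say that a vertex \emph{sees} a class $P$ if it has at least $\eps|P|$ neighbors in $P$. A box $P\times Q$ is \emph{open} if its pairs are not covered and some light vertex sees both $P$ and $Q$. Adding this vertex to $Z$ would cover at least $\eps^2|P||Q|$ pairs of the box.

Start with $Z=\varnothing$. As long as the open boxes contain more than $\eps n^2$ pairs in total, add to $Z$ one such vertex for every open box, and then recompute the classes. Each round covers more than $\eps^3n^2$ new pairs, and covered pairs stay covered, so there are fewer than $\eps^{-3}$ rounds. After $i$ rounds we have $|Z|\le k_i$, so the final set satisfies $|Z|\le k$. For this set, take the following edges.
\begin{enumerate}
\item[(a)] Edges with an end that is not light. There are at most $\eps n\cdot n$ of them.
\item[(b)] Edges joining a vertex $z$ to a class that $z$ does not see. Each $z$ accounts for at most $\sum_P\eps|P|=\eps n$ of them.
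\item[(c)] Edges $xy$ with $(x,y)$ covered. Each forms a triangle with a vertex of $Z$, so there are at most $|Z|\cdot\eps n^2/k\le\eps n^2$ of them.
\item[(d)] Edges $xy$ with $(x,y)$ in an open box. There are at most $\eps n^2$, since the process has stopped.
\end{enumerate}
We have taken at most $4\eps n^2$ edges. If a triangle $xyz$ has no edge of type (a) or (b), then $z$ is light and sees the classes of both $x$ and $y$. Hence $(x,y)$ is covered or lies in an open box, and $xy$ has type (c) or (d).
\end{proof}

The second lemma removes one part from the forbidden graph.

\begin{lemma}\label{lem:count}
Let $H$ be a complete $r$-partite graph, where $r\ge2$, and let $H'$ be obtained from $H$ by deleting a part of size $s$. Let $G$ be an $n$-vertex $H$-free graph with $N$ copies of $K_r$. If each of them contains a member of a family $\mathcal F$ of at most $a$ copies of $K_{r-1}$ in $G$, where $a\ge1$, then
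\[
N\le(s-1)a+n\cdot a^{1-1/s}\cdot\ex(n,K_{r-1},H')^{1/s}.
\]
\end{lemma}

\begin{proof}
For $F\in\mathcal F$, let $d_F$ be the number of common neighbors of its vertices, and put $x_F=\max\{d_F-s+1,0\}$. Then $F$ lies in the common neighborhood of at least $x_F^s$ sequences of $s$ distinct vertices. The common neighborhood of any such sequence induces an $H'$-free graph, so
\[
\sum_{F\in\mathcal F}x_F^s\le n^s\cdot\ex(n,K_{r-1},H').
\]
The lemma follows, because H\"older's inequality gives
\[
N\le\sum_{F\in\mathcal F}d_F\le(s-1)a+\sum_{F\in\mathcal F}x_F
\le(s-1)a+a^{1-1/s}\Bigl(\sum_{F\in\mathcal F}x_F^s\Bigr)^{1/s}.\qedhere
\]
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $r$. Among the $K_{s_1,\ldots,s_r}$-free graphs on $n$ vertices, choose $G$ with the largest number $N$ of copies of $K_r$.

Suppose first that $r=3$. A graph with no copy of the edgeless graph on $s_3$ vertices has fewer than $s_3$ vertices. Thus Lemma~\ref{lem:count} with $H=K_{s_1,s_3}$, $s=s_1$, and $a=n$ gives the K\H{o}v\'ari--S\'os--Tur\'an bound $\ex(n,K_2,K_{s_1,s_3})=O(n^{2-1/s_1})$. Now apply Lemma~\ref{lem:count} to $G$ with $s=s_2$. Whenever a set of at most $a$ edges contains an edge of each triangle, we get
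\begin{equation}\label{eq:triangles}
N\le(s_2-1)a+(a/n^2)^{1-1/s_2}\cdot O\left(n^{3-1/p}\right).
\end{equation}
Taking $a=n^2$ shows that $N=o(n^3)$, so by Lemma~\ref{lem:removal} we may take $a=o(n^2)$. If $s_2\ge2$, then both terms on the right of~\eqref{eq:triangles} are $o(n^{3-1/p})$. If $s_2=1$, then $s_1=p=1$ and every edge lies in fewer than $s_3$ triangles, so $N\le s_3a=o(n^2)$, as required.

For $r\ge4$, the induction hypothesis gives $\ex(n,K_{r-1},K_{s_2,\ldots,s_r})=o(n^{r-1-s_1/p})$. By Lemma~\ref{lem:count} with $s=s_1$ and $a=n^{r-1}$,
\[
N\le(s_1-1)n^{r-1}+n^{1+(r-1)(1-1/s_1)}\cdot o\left(n^{(r-1)/s_1-1/p}\right)
=(s_1-1)n^{r-1}+o\left(n^{r-1/p}\right).
\]
The term $(s_1-1)n^{r-1}$ vanishes if $p=1$, and is $o(n^{r-1/p})$ if $p>1$.
\end{proof}

\section{Concluding remarks}

The gain here is in simplicity and not in the size of the bound. In Lemma~\ref{lem:removal}, $1/\delta$ is a tower of height $O(\eps^{-3})$, whereas Fox~\cite{F} obtains height $O(\log(1/\eps))$.

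The induction also transfers explicit savings from triangles to larger cliques, since adding a part of size $s$ takes the $s$-th root of the saving. For example, Calbet and Goenka~\cite{CG} proved that $\ex(n,K_3,K_{1,s,t})=O\left(n^{3-1/s}(\log n)^{-1+1/s}\right)$ for $2\le s\le t$. If $s_1=1$ and $s_{r-1}\ge2$, we can start from $K_{1,s_{r-1},s_r}$ and add the other parts one at a time by Lemma~\ref{lem:count}. This gives
\[
\ex(n,K_r,K_{1,s_2,\ldots,s_r})=O\left(n^{r-1/p}(\log n)^{-(s_{r-1}-1)/p}\right).
\]
This argument needs a part of size one, and we do not know whether such a saving holds for the octahedron.

\begin{problem}
Is there a constant $c>0$ such that $\ex(n,K_3,K_{2,2,2})=O\left(n^{11/4}(\log n)^{-c}\right)$?
\end{problem}

\end{document}
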